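# A Short Proof of the Efficiency Bounds for Spatially Randomized Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article gives a short proof of the main theorem of Yang, Shi, Yao, Wang and Zhu (2024). That theorem bounds the mean squared error of least squares treatment effect estimators under individual and cluster randomization, relative to a design that treats the whole area alike. We show that the limiting least squares weight of each unit is an explicit linear combination of the coin flips of the design. For all three designs at once, the mean squared error then splits into one variance per coin, and each bound follows in a few lines. The argument gives explicit constants and allows directed interference and covariances of either sign. In those two cases the printed bounds can fail, and we give bounds that hold. The same decomposition sharpens the results for doubly robust estimators.

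## 1. Introduction

Experiments that compare two policies across a city face two obstacles: treatments spill over between areas, and the outcomes of different areas move together. Ride-sharing is a typical case. A subsidy in one district draws drivers from the next, while the weather shifts demand in every district at once. Switching the whole city between policies from day to day avoids the first obstacle but leaves the common noise in the estimate. Randomizing areas separately averages out that noise, at the price of having to estimate the spillovers.

Yang et al. (2024) quantified this trade-off. Their main result, Theorem 2.2, concerns ordinary least squares (OLS) estimators of the average treatment effect (ATE). It bounds the mean squared error (MSE) under individual and cluster randomization, relative to the global design. They deduce it from MSE formulas for general treatment probabilities, derived in a supplement. That supplement was not available to us, so our comparisons refer to their main text.

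The direct route to such formulas is to invert a Gram matrix for each kind of unit, and then to evaluate a sandwich product for each pair of units according to how their neighborhoods overlap. Our contributions are as follows. Firstly, we remove this calculation. We write down the OLS weight of a single unit, verify it by one moment equation, and sum the errors coin by coin. No Gram matrix is inverted explicitly, no pairs of units are classified, and one formula serves all three designs. Secondly, we identify two conditions that the printed theorem leaves unstated: mutual interference and, for the cluster bound, nonnegative covariances. Counterexamples show that neither can simply be dropped. Our theorem needs neither, and reduces to the printed one when they hold. Thirdly, we apply the same decomposition to the doubly robust (DR) estimator and improve their Theorem 2.4.

### 1.1. Related work

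***Weights defined by moment equations.*** Identifying a weight through the equations it satisfies is the Riesz representer idea, developed for experiments by Harshaw, Sävje and Wang (2022). Our proof borrows it. Under individual randomization, our weight is that of the first-order estimator of Cortez-Rodriguez, Eichhorn and Yu (2023); see also Hu, Li and Wager (2022). Eichhorn et al. (2024) extend that estimator to clustered designs. These papers analyze a single experiment with fixed potential outcomes. Here days are replicated, and neighbors enter only through their mean treatment, which changes the cluster weights.

***Variance under cluster randomization.*** Ugander et al. (2013) bound the variance of inverse probability weighting under clustered designs. Zhu et al. (2025) decompose the MSE of the DR estimator in the present setting into within-cluster and boundary terms. We use instead the standard expansion in products of random signs (O'Donnell, 2014). Inverse moments of Gram matrices, which arise in Proposition 2.4, are studied in depth by Mourtada (2022).

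### 1.2. Outline of the paper

Section 2 sets up the problem, states the results and discusses their sharpness. Section 3 concludes. Proofs are collected in the supplementary material at the end. The whole proof of the main theorem is Section S.1, which uses only the law of large numbers and the Cauchy–Schwarz inequality.

## 2. Nondynamic Setting

### 2.1. Problem formulation

There are $R$ units, observed on $N$ days. On day $i$, unit $\iota$ has covariates $O_{i,\iota}\in\mathbb R^d$, treatment $A_{i,\iota}\in\{0,1\}$ and outcome $Y_{i,\iota}$. We drop $i$ for a generic day. The ATE $\tau$ is the expected change in the total outcome when all units move from treatment 0 to treatment 1. Observed outcomes equal the potential outcomes under the realized assignment.

**Experimental designs.** A design is a partition $\mathcal C_1,\dots,\mathcal C_m$ of the units. Each day, independent fair coins $A^{(1)},\dots,A^{(m)}\in\{0,1\}$ are flipped. Unit $\iota$ receives $A_\iota=A^{(j(\iota))}$, where $\mathcal C_{j(\iota)}$ is its cluster. The *global design* has $m=1$, the *individual-randomized design* has $m=R$, and a general partition gives a *cluster-randomized design*. Superscripts $g$, $i$ and $c$ distinguish them.

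**Modeling interference.** Unit $\iota$ is affected by a nonempty set $\mathcal N_\iota$ of other units. Put

$$
n_\iota=|\mathcal N_\iota|,\qquad n_\iota^{(j)}=|\mathcal N_\iota\cap\mathcal C_j|,\qquad \bar A_\iota=\frac1{n_\iota}\sum_{k\in\mathcal N_\iota}A_k .
$$

The unit is *interior* if $\mathcal N_\iota\subseteq\mathcal C_{j(\iota)}$, and is a *boundary* unit otherwise. The units reached by the $j$th coin form the set

$$
\mathcal S_j=\mathcal C_j\cup\{\iota:n_\iota^{(j)}>0\}.
$$

Let $r=\max_\iota n_\iota$ and $s=\max_k|\{\iota:k\in\mathcal N_\iota\}|$. Let $\omega\ge1$ be the largest ratio $n_\iota^{(j)}/n_\iota^{(j')}$ with a positive denominator.

Interference is *mutual* if $k\in\mathcal N_\iota$ implies $\iota\in\mathcal N_k$, as for adjacent regions. In that case

$$
s=r,\qquad \mathcal S_j=\mathcal C_j\cup\mathcal N_{\mathcal C_j},\qquad\text{where }\mathcal N_{\mathcal C_j}=\bigcup_{\iota\in\mathcal C_j}\mathcal N_\iota .\tag{1}
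$$

### 2.2. Parametric and semiparametric learning

**Parametric learning.** The linear model is

$$
Y_\iota=\alpha_\iota+O_\iota^\top\beta_\iota+\gamma_\iota A_\iota+\theta_\iota\bar A_\iota+e_\iota ,\tag{2}
$$

so that $\tau=\sum_\iota(\gamma_\iota+\theta_\iota)$. For a boundary unit, set $Z_\iota=(1,O_\iota^\top,A_\iota,\bar A_\iota)^\top$ and $u_\iota=(0,0^\top,1,1)^\top$. For an interior unit $\bar A_\iota=A_\iota$, and we delete the last coordinate of both vectors. The three OLS estimators of Yang et al. are all given by

$$
\widehat\tau=\sum_{\iota=1}^R u_\iota^\top\widehat G_\iota^{-1}\frac1N\sum_{i=1}^N Z_{i,\iota}Y_{i,\iota},\qquad \widehat G_\iota=\frac1N\sum_{i=1}^N Z_{i,\iota}Z_{i,\iota}^\top .\tag{3}
$$

A unit with singular $\widehat G_\iota$ contributes zero. As is customary in regression, $\operatorname{MSE}(\widehat\tau)$ is taken given the covariates and treatments. Proposition 2.4 transfers the results to the unconditional MSE.

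**Semiparametric learning.** The more general model is

$$
Y_\iota=h_\iota(A_\iota,\bar A_\iota,O_\iota,\bar O_\iota)+e_\iota ,\tag{4}
$$

where $\bar O_\iota$ averages the covariates over $\mathcal N_\iota$. Write $h_{i,\iota}(a)=h_\iota(a,a,O_{i,\iota},\bar O_{i,\iota})$. Split the days into a fixed number of equal folds, and let $\widehat h_{i,\iota}(a)$ be its estimate with $h_\iota$ fitted outside the fold of day $i$ (Chernozhukov et al., 2018).

Let $T_\iota=\{j:\iota\in\mathcal S_j\}$ and $t_\iota=|T_\iota|$. The event $A_\iota=\bar A_\iota=a$ says that every coin in $T_\iota$ equals $a$, so it has probability $2^{-t_\iota}$. The DR estimator is therefore

$$
\widehat\tau_{DR}=\frac1N\sum_{i,\iota}\sum_{a=0}^1(-1)^{1-a}\Big[\widehat h_{i,\iota}(a)+2^{t_\iota}\,\mathbb I(A_{i,\iota}=\bar A_{i,\iota}=a)\{Y_{i,\iota}-\widehat h_{i,\iota}(a)\}\Big].
$$

### 2.3. Estimation accuracy in the nondynamic setting

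We work under the following sampling conditions.

**Assumption 2.1.** Days are independent and identically distributed. Within a day, the covariate array, the error vector and the coins are mutually independent. The errors have mean zero and covariance matrix $\mathbb V$, with $\sum_{\iota,\iota'}\mathbb V_{\iota\iota'}>0$. Under model (2), each $O_\iota$ has a finite, nonsingular covariance matrix.

Covariates of different units may be arbitrarily dependent. Limits are taken as $N\to\infty$ with everything else fixed. Put $\nu=\sum_{\iota,\iota'}\mathbb V_{\iota\iota'}/\sum_\iota\mathbb V_{\iota\iota}$.

**Parametric estimators.** Define the weight of coin $j$ at unit $\iota$ by

$$
w_{\iota j}=\begin{cases}1,&j=j(\iota),\\ n_\iota^{(j)}/\mu_\iota,&j\ne j(\iota),\end{cases}
\qquad
\mu_\iota=\frac{\sum_{j\ne j(\iota)}(n_\iota^{(j)})^2}{\sum_{j\ne j(\iota)}n_\iota^{(j)}},\tag{5}
$$

with $\mu_\iota=1$ for an interior unit. These weights determine the MSE.

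**Proposition 2.2.** *Under model (2) and Assumption 2.1, for every design, almost surely,*

$$
N\operatorname{MSE}(\widehat\tau)\longrightarrow 4\sum_{j=1}^m\operatorname{Var}\Big(\sum_{\iota\in\mathcal S_j}w_{\iota j}e_\iota\Big).\tag{6}
$$

Each coin thus contributes the variance of the noise in the region it reaches. Bounding these contributions gives the main theorem.

**Theorem 2.3.** *Under model (2) and Assumption 2.1, almost surely,*

$$
\lim_{N\to\infty}\frac{\operatorname{MSE}(\widehat\tau^i)}{\operatorname{MSE}(\widehat\tau^g)}\le\frac{(r+1)(s+1)}{\nu},\tag{7}
$$

$$
\lim_{N\to\infty}\frac{\operatorname{MSE}(\widehat\tau^c)}{\operatorname{MSE}(\widehat\tau^g)}\le\omega^2\,\frac{\sum_{j=1}^m\sum_{\iota,\iota'\in\mathcal S_j}|\mathbb V_{\iota\iota'}|}{\sum_{\iota,\iota'}\mathbb V_{\iota\iota'}}.\tag{8}
$$

*In particular, if interference is mutual, the first limit is at most $(r+1)^2/\nu$. If in addition $\omega=O(1)$ and the entries of $\mathbb V$ are nonnegative, the second limit is*

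$$
O\left(\frac{\sum_{j=1}^m\sum_{\iota,\iota'\in\mathcal C_j\cup\mathcal N_{\mathcal C_j}}\mathbb V_{\iota\iota'}}{\sum_{\iota,\iota'}\mathbb V_{\iota\iota'}}\right).\tag{9}
$$

The last two assertions are the conclusions of Theorem 2.2 of Yang et al. Their statement assumes $\omega=O(1)$ but mentions neither mutuality nor signs, although both conditions hold in their nondynamic simulations. Without these conditions the statement is false, as two cases show.

**Case 1 (Directed interference).** Let $\mathcal N_1=\{2\}$ and $\mathcal N_\iota=\{1\}$ for $\iota\ge2$, and let every entry of $\mathbb V$ equal 1. Use singleton clusters, so that $r=\omega=1$ and $\nu=R$. Both $(r+1)^2/\nu$ and the fraction in (9) equal $4/R$. However, the first coin reaches every unit with weight 1. By (6), the limiting MSE ratio is at least 1 for every $R$.

**Case 2 (Negative covariances).** Take four units, all neighbors of one another, with clusters $\{1\},\{2\},\{3,4\}$. Then $\omega=2$, and the fraction in (9) equals 3 for every $\mathbb V$. Units 1 and 3 have weight vectors $(1,3/5,6/5)$ and $(1,1,1)$. Let $\mathbb V=vv^\top+\delta I$ with $v=(1,0,-1,0)^\top$. By (6), the limiting ratio is at least

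$$
\frac{(2/5)^2+(1/5)^2}{4\delta}=\frac1{20\delta},
$$

which is unbounded as $\delta\downarrow0$.

**Remark 1.** Both bounds are sharp. Suppose that interference is mutual and every unit has $r$ neighbors. Then (6) gives equality in (7) when all entries of $\mathbb V$ equal 1. When $\mathbb V=I$, the limit is $r+1$ while the bound is $(r+1)^2$, so the symbol $\lesssim$ of Yang et al. must be read as a one-sided bound. For any $\mathbb V$ with nonnegative entries, (6) and (S3) below reverse (8), with $\omega^{-2}$ in place of $\omega^2$. Hence (9) is the exact order.

The next result shows that conditioning on the regressors loses nothing.

**Proposition 2.4.** *Under model (2) and Assumption 2.1, suppose that each unit's term in (3) has a finite second moment at one sample size $n\ge d+3$. Then $N\,\mathbb E(\widehat\tau-\tau)^2$ converges to the limit in (6). Consequently, Theorem 2.3 holds for unconditional MSEs when the designs compared satisfy this condition. If $\mathbb V$ is positive definite, it suffices that $\mathbb E(\widehat\tau-\tau)^2<\infty$ at one such sample size.*

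**Semiparametric estimators.** Here the MSE is unconditional. Let

$$
\sigma_O^2=\operatorname{Var}\Big[\sum_\iota\{h_{i,\iota}(1)-h_{i,\iota}(0)\}\Big],\qquad \delta_{N,\iota}^2=\max_{a,i}\mathbb E\{\widehat h_{i,\iota}(a)-h_{i,\iota}(a)\}^2 .
$$

**Theorem 2.5.** *Under model (4) and Assumption 2.1, suppose that $\sigma_O^2<\infty$ and that $R^{-1}\sum_\iota\delta_{N,\iota}^2\to0$ for the designs compared. Then*

$$
\lim_{N\to\infty}\frac{\operatorname{MSE}(\widehat\tau_{DR})-\sigma_O^2/N}{\operatorname{MSE}(\widehat\tau_{DR}^g)-\sigma_O^2/N}\le\max_j|\mathcal S_j|\cdot\frac{\sum_\iota2^{t_\iota-1}\mathbb V_{\iota\iota}}{\sum_{\iota,\iota'}\mathbb V_{\iota\iota'}}.\tag{10}
$$

To compare this with Theorem 2.4 of Yang et al., let interference be mutual. Put $c=\max_j|\mathcal C_j|$ and $r_c=\max_\iota t_\iota$, so that $|\mathcal S_j|\le c(r+1)$. Let $1/\nu_1$ and $1/\nu_2$ be the parts of $1/\nu$ contributed by the units with $t_\iota>2$ and $t_\iota\le2$. For individual and cluster randomization, respectively, (10) is at most

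$$
\frac{(r+1)2^r}{\nu}\qquad\text{and}\qquad c(r+1)\Big(\frac{2^{r_c-1}}{\nu_1}+\frac2{\nu_2}\Big).
$$

The first expression improves their bound by a factor $r+1$. The second removes a factor $r_c$ from their first term and does not need their Assumption 2.3 on overlapping neighborhoods.

## 3. Concluding Remarks

The comparison of the three designs rests on the orthogonality of independent coins. Least squares weights are linear in the coins, so the MSE has one term per coin. Inverse probability weights are polynomials in the coins, so the MSE has one term per set of odd size, which explains the exponential factor in (10).

Two questions are left open here. We have not treated the dynamic setting of Yang et al., where estimated transition coefficients also contribute to the error. It would also be useful to have a version of (6) in which $R$ grows with $N$.

## Supplementary Material

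Write $\varepsilon_j=2A^{(j)}-1$. These signs are independent, with mean zero and variance one. For any set $\mathcal S$ of units, the Cauchy–Schwarz inequality gives

$$
\operatorname{Var}\Big(\sum_{\iota\in\mathcal S}e_\iota\Big)\le|\mathcal S|\sum_{\iota\in\mathcal S}\mathbb V_{\iota\iota}.\tag{S1}
$$

### S.1. Proof of the main theorem

**Proof of Proposition 2.2.** The matrix $G_\iota=\mathbb E(Z_\iota Z_\iota^\top)$ is invertible. Indeed, $O_\iota$ has nonsingular covariance and is independent of the coins, and at a boundary unit $\bar A_\iota$ involves a coin that $A_\iota$ does not. We claim that

$$
u_\iota^\top G_\iota^{-1}Z_\iota=\psi_\iota,\qquad\text{where }\ \psi_\iota=2\sum_jw_{\iota j}\varepsilon_j .\tag{S2}
$$

Let $k=j(\iota)$. Since

$$
\varepsilon_k=2A_\iota-1,\qquad \sum_{j\ne k}n_\iota^{(j)}\varepsilon_j=n_\iota(2\bar A_\iota-1)-n_\iota^{(k)}\varepsilon_k ,
$$

we have $\psi_\iota=a_\iota^\top Z_\iota$ for some constant vector $a_\iota$. Next, $\psi_\iota$ is orthogonal to $1$ and $O_\iota$, and $\mathbb E(\psi_\iota A^{(j)})=w_{\iota j}$. By (5),

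$$
\mathbb E(\psi_\iota A_\iota)=1,\qquad \mathbb E(\psi_\iota\bar A_\iota)=\frac1{n_\iota}\Big\{n_\iota^{(k)}+\frac1{\mu_\iota}\sum_{j\ne k}(n_\iota^{(j)})^2\Big\}=1 .
$$

Thus $G_\iota a_\iota=\mathbb E(Z_\iota\psi_\iota)=u_\iota$, which proves (S2).

By the strong law of large numbers, almost surely $\widehat G_\iota$ is eventually invertible and $\widehat a_\iota=\widehat G_\iota^{-1}u_\iota\to a_\iota$. Substituting (2) into (3) gives $\widehat\tau-\tau=N^{-1}\sum_{i,\iota}(\widehat a_\iota^\top Z_{i,\iota})e_{i,\iota}$. The errors are independent across days and independent of the regressors, so

$$
N\operatorname{MSE}(\widehat\tau)=\sum_{\iota,\iota'}\mathbb V_{\iota\iota'}\,\widehat a_\iota^\top\Big(\frac1N\sum_iZ_{i,\iota}Z_{i,\iota'}^\top\Big)\widehat a_{\iota'}
\longrightarrow\sum_{\iota,\iota'}\mathbb V_{\iota\iota'}\,\mathbb E(\psi_\iota\psi_{\iota'})
=4\sum_j\sum_{\iota,\iota'}w_{\iota j}w_{\iota'j}\mathbb V_{\iota\iota'} .
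$$

This is (6), because $w_{\iota j}=0$ for $\iota\notin\mathcal S_j$. ∎

**Proof of Theorem 2.3.** At a boundary unit, $\mu_\iota$ is a weighted average of the positive counts $n_\iota^{(j)}$ with $j\ne j(\iota)$. Together with $w_{\iota j(\iota)}=1$, this gives

$$
\omega^{-1}\le w_{\iota j}\le\omega\qquad(\iota\in\mathcal S_j).\tag{S3}
$$

In the global design there is one coin and all weights equal 1, so the limit in (6) is $4\sum_{\iota,\iota'}\mathbb V_{\iota\iota'}$.

In a cluster design, (S3) bounds the $j$th variance in (6) by $\omega^2\sum_{\iota,\iota'\in\mathcal S_j}|\mathbb V_{\iota\iota'}|$. This proves (8).

In the individual design $\omega=1$, so all nonzero weights equal 1. Each $\mathcal S_j$ has at most $s+1$ units, and each unit lies in at most $r+1$ of these sets. By (S1),

$$
\sum_j\operatorname{Var}\Big(\sum_{\iota\in\mathcal S_j}e_\iota\Big)\le(s+1)\sum_j\sum_{\iota\in\mathcal S_j}\mathbb V_{\iota\iota}\le(s+1)(r+1)\sum_\iota\mathbb V_{\iota\iota}.
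$$

This proves (7). The remaining assertions follow from (1). ∎

### S.2. Proof of Proposition 2.4

Fix a unit and suppress $\iota$ where possible. For a set $I$ of days, let $M_I=\sum_{i\in I}Z_iZ_i^\top$. Put $q_I=u^\top M_I^{-1}u$, or $q_I=0$ if $M_I$ is singular. Write $[N]=\{1,\dots,N\}$.

The unit's term in (3) has conditional variance $\mathbb V_{\iota\iota}q_{\iota,[N]}$, so the hypothesis gives $\mathbb E q_{\iota,[n]}<\infty$ whenever $\mathbb V_{\iota\iota}>0$. The conditional variance of $\widehat\tau$ lies between

$$
\lambda_{\min}(\mathbb V)\sum_\iota q_{\iota,[N]}\qquad\text{and}\qquad R\sum_\iota\mathbb V_{\iota\iota}q_{\iota,[N]} .\tag{S4}
$$

The lower bound proves the last sentence of the proposition.

Choose $L$ and $\kappa>0$ so that $\mathbb E\{ZZ^\top\mathbb I(\|Z\|\le L)\}$ has smallest eigenvalue at least $3\kappa$. By Hoeffding (1963), an average of $k$ independent variables in $[-b,b]$ differs from its mean by more than $x$ with probability at most $2e^{-kx^2/(2b^2)}$. Applying this to each entry of the truncated matrix gives constants $C,\eta>0$ with

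$$
\mathbb P\{\lambda_{\min}(M_I)<2\kappa|I|\}\le Ce^{-\eta|I|}.\tag{S5}
$$

Let $N\ge2n$ and $B=\{\lambda_{\min}(M_{[N]})<\kappa N\}$. Outside $B$ we have $Nq_{[N]}\le2/\kappa$. If $M_{[N]}$ is invertible, then so is $M_I$ for some set $I$ of $n$ days, and $q_{[N]}\le q_I$. On $B$, the remaining days satisfy $\lambda_{\min}(M_{[N]\setminus I})<2\kappa(N-n)$. Summing over $I$ and using independence, we obtain, for a unit with $\mathbb V_{\iota\iota}>0$,

$$
\mathbb E(Nq_{[N]}\mathbb I_B)\le N\binom Nn\,\mathbb E(q_{[n]})\,Ce^{-\eta(N-n)}\longrightarrow0 .
$$

By (S4), $N$ times the conditional variance of $\widehat\tau$ is at most a constant plus a term tending to zero in $L^1$. Its almost sure limit (6) is therefore also the limit of its expectation.

Finally, the conditional bias is at most $\sum_\iota|\gamma_\iota+\theta_\iota|$ in absolute value, and it vanishes unless some $\widehat G_\iota$ is singular. By (S5), that event has exponentially small probability. ∎

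### S.3. Proof of Theorem 2.5

Let $\widetilde\tau$ be the DR estimator computed with the true $h_\iota$. The difference $\widehat\tau_{DR}-\widetilde\tau$ is a signed sum, over folds, units and $a\in\{0,1\}$, of the terms

$$
\frac1N\sum_{i\in\text{fold}}\big\{1-2^{t_\iota}\mathbb I(A_{i,\iota}=\bar A_{i,\iota}=a)\big\}\big\{\widehat h_{i,\iota}(a)-h_{i,\iota}(a)\big\}.
$$

Given the other folds, the summands are independent and centered. Each term thus has second moment at most $2^{t_\iota}\delta_{N,\iota}^2/N=o(1/N)$, and it suffices to study $\widetilde\tau$.

The estimator $\widetilde\tau$ is the average over days of $\sum_\iota\{h_{i,\iota}(1)-h_{i,\iota}(0)\}+\sum_\iota\phi_{i,\iota}e_{i,\iota}$, where, for a generic day,

$$
\phi_\iota=\prod_{j\in T_\iota}(1+\varepsilon_j)-\prod_{j\in T_\iota}(1-\varepsilon_j)=2\sum_{U\subseteq T_\iota,\ |U|\text{ odd}}\ \prod_{j\in U}\varepsilon_j .
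$$

It is unbiased, and the products of signs are orthonormal. Hence

$$
N\operatorname{MSE}(\widetilde\tau)=\sigma_O^2+4\sum_{|U|\text{ odd}}\operatorname{Var}\Big(\sum_{\iota:\,U\subseteq T_\iota}e_\iota\Big).
$$

For the global design, the second term is $4\sum_{\iota,\iota'}\mathbb V_{\iota\iota'}$. In general, the set $\{\iota:U\subseteq T_\iota\}$ is contained in $\mathcal S_j$ for any $j\in U$, and unit $\iota$ belongs to it for exactly $2^{t_\iota-1}$ sets $U$ of odd size. Applying (S1) gives (10). ∎
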